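\documentclass[eqsecnum,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\pp}{\partial}
\newcommand{\dr}{\delta\rho}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Giant number fluctuations in two-dimensional dry active polar
fluids:\\ An exponent set by collinear sound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We derive the number fluctuations of a two-dimensional, number-conserving dry
polar flock, keeping every quadratic nonlinearity and the propagation of sound.
We find $\sqrt{\av{(\delta N)^2}}=K'\av{N}^{17/20}$, in place of the exponents
$4/5$ and $5/6$ proposed earlier. The dynamical, roughness and anisotropy
exponents are $z=7/5$, $\chi=-3/10$ and $\zeta=1$. Two facts produce these
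values. The one quadratic term that is not a total divergence can be removed by
a local change of variables, and sound waves interact resonantly only when they
are almost parallel. The derivation assumes dynamic scaling and finite vertex
corrections. We support these assumptions by Ward identities and power counting,
but do not prove them. We also find the density correlation function in closed
form up to one amplitude, and from it the dependence of $K'$ on the shape and
orientation of the counting box.

\section{Introduction}

A flock can move coherently in two dimensions, where an equilibrium magnet with
the same symmetry cannot order \cite{TT}. Its ordered state also has giant number
fluctuations \cite{RST,CGGR}. The number $N$ of particles in a large fixed
counting box obeys
\begin{equation}
\sqrt{\av{(\delta N)^2}}=K'\av{N}^{\phi},\qquad \phi>\tfrac12 .
\label{law}
\end{equation}

Toner \cite{Toner19} derived this law from the hydrodynamics of dry polar flocks
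and pointed out that $K'$ depends singularly on the shape of the box. In two
dimensions he found $\phi=4/5$. His input was the conjecture that all but one of
the nonlinearities identified in \cite{NL} are irrelevant, which gives $z=6/5$.

Simulations by Mahault, Ginelli and Chat\'e \cite{MGC} have since contradicted
that conjecture. Jentsch and Lee \cite{JL} obtained $z=1.325$ from a functional
renormalization group treatment of a simplified model. Chat\'e and Solon
\cite{CS} argued that the Goldstone mode obeys a continuity equation and that the
quadratic vertices are not renormalized. They obtained $z=4/3$, which implies
$\phi=5/6$; see also \cite{Ikeda}. Chen {\it et al.} \cite{Chen} objected that
symmetry allows a nonlinearity that is not a divergence, and concluded that no
exact exponent relation can be obtained. The ensuing exchange \cite{debate} did
not produce agreement. Recent advances \cite{JE,CS26} concern flocks without a
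conserved density, which have no sound modes.

In this paper we treat the number-conserving case in two dimensions and find
\begin{equation}
\phi=\frac{17}{20},\qquad z=\frac75,\qquad \chi=-\frac{3}{10},\qquad \zeta=1 .
\label{main}
\end{equation}
The term emphasized in \cite{Chen} is present, but it can be transformed away.
The value $z=4/3$ nevertheless does not follow, because it counts waves moving in
all directions as interacting for a full lifetime. Waves of wavenumber $k$ stay
in phase that long only within an angle of order $k^{(z-1)/2}$. Including this
factor changes $4/3$ to $7/5$.

We also obtain the full angular dependence of the correlations. Write the sound
frequencies as
\begin{equation}
\omega=\bar v\,q_\parallel\pm k,\qquad
(s\,q_\parallel,\;c\,q_\perp)\equiv k(\cos\alpha,\sin\alpha),
\label{disp}
\end{equation}
where $\parallel$ is the direction of mean motion and $\bar v$, $s$, $c$ are
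measurable velocities. Let $j$ be the mean particle current, and let a prime on
these quantities denote a derivative with respect to the mean density. Define
\begin{align}
P(w)&=\frac{1+w}{c}\left[\bar v+\frac{s^2-c^2}{s}\,w\right]
+\frac{j}{c}\left[\frac{\bar v'w+s'w^2}{s}+\frac{c'}{c}(1-w^2)\right],
\label{P}\\
W(\alpha)&=|\sin\alpha|^{6/5}\,|P(\cos\alpha)|^{-4/5}.
\label{W}
\end{align}
Then the equal-time density correlations at long wavelengths are
\begin{align}
C_\rho(\bq)&\propto k^{-7/5}\,[W(\alpha)+W(\alpha+\pi)],
\label{Cq}\\
C_\rho(\br)&\propto\int_{-\pi}^{\pi}
\frac{W(\alpha)\,d\alpha}{|\bmm(\alpha)\cdot\br|^{3/5}},
\qquad \bmm(\alpha)=\left(\frac{\cos\alpha}{s},\frac{\sin\alpha}{c}\right).
\label{Cr}
\end{align}
Equation (\ref{Cr}) replaces the electrostatic wedge potential of
\cite{Toner19}. Near the flock axis, (\ref{Cq}) varies as $q_\perp^{6/5}$ instead
of the usual $q_\perp^2$. An unexplained power close to $1$ was measured there in
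\cite{MGC}.

For a thin box of aspect ratio $\beta\gg1$ and generic orientation we find
$K'\propto\beta^{-3/20}$. If $P$ has a zero in $(-1,1)$, there are special
orientations for which $K'$ instead grows, as $\beta^{1/20}$.

Several of our tools come from other fields. The restriction of acoustic
resonances to rays is classical \cite{rays}, and is known to make perturbation
theory singular in two dimensions \cite{Castin}. Treating each sound mode
separately, with couplings read off from the Euler equations, follows the theory
of one-dimensional fluids \cite{NFH}. The decoupling of the two sound branches of
a flock was noted in \cite{CS}. The non-renormalization arguments are of the type
introduced in \cite{FNS}.

The results have the following status. The exponents follow by explicit
estimates from two hypotheses, called (S) and (V) below. Our support for those
hypotheses, and our derivation of (\ref{Cq}), are renormalization group arguments
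and not mathematical proofs. The next section gives the derivation and then
compares it with published simulations.

\section{Derivation}

{\it Equations of motion.} The slow variables are the density $\rho$ and the
direction of motion $\bn=(\cos\theta,\sin\theta)$. Let
$\bn_\perp=(-\sin\theta,\cos\theta)$. The most general equations allowed by
number conservation, rotations and reflections are \cite{NL,Chen}
\begin{align}
\pp_t\rho+\nabla\cdot[j(\rho)\bn]&=O(\nabla^2),
\label{eom1}\\
\pp_t\theta+\gamma(\rho)\,\bn\cdot\nabla\theta
+b(\rho)\,\bn_\perp\cdot\nabla\rho&=O(\nabla^2)+f ,
\label{eom2}
\end{align}
where $f$ is Gaussian white noise and a short-distance cutoff is understood. We
expand about $\rho=\rho_0$, $\theta=0$, so that $x$ is the $\parallel$ direction.
Linearization gives (\ref{disp}) with
\begin{equation}
v_2=j',\qquad \bar v=\tfrac12(\gamma+v_2),\qquad s=\tfrac12(\gamma-v_2),\qquad
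c^2=jb .
\end{equation}
As in \cite{Toner19}, we take $c^2>0$ and $\gamma\ne v_2$. We also take the
parameters to be generic, so that $P(\pm1)\neq0$ and the zeros of $P$ are simple.

{\it Removing the non-conserving term.} We suppress the diffusive terms for now.
To second order in $\theta$ and $\dr=\rho-\rho_0$, equation (\ref{eom2}) is
\begin{equation}
\pp_t\theta+\pp_x(\gamma\theta-b\,\dr\,\theta)
+\pp_y\!\left(b\,\dr+\tfrac12\gamma\theta^2+\tfrac12b'\dr^2\right)
=-(\gamma'+b)\,\dr\,\pp_x\theta+f .
\label{theta2}
\end{equation}
The first term on the right is the one that would be expected to renormalize the
noise. However, the linear equations imply
\begin{equation}
\pp_t(\dr\,\theta)+v_2\pp_x(\dr\,\theta)
+\tfrac12\pp_y(j\theta^2+b\,\dr^2)=-(\gamma-v_2)\,\dr\,\pp_x\theta .
\label{product}
\end{equation}
The corrections to (\ref{product}) are cubic terms, quadratic terms with two
gradients, and $\dr\,f$. We therefore make the normal form transformation
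\cite{Shatah}
\begin{equation}
\Theta=\theta\,(1+\kappa\,\dr),\qquad \kappa=-\frac{\gamma'+b}{\gamma-v_2}.
\label{Theta}
\end{equation}
Adding $\kappa$ times (\ref{product}) to (\ref{theta2}) cancels the unwanted
term. To quadratic order we are left with
\begin{align}
\pp_t\Theta+\pp_x[(\gamma+\gamma'\dr)\Theta]
+\pp_y\!\left[b\,\dr+\tfrac12(\gamma+\kappa j)\Theta^2
+\tfrac12(b'+\kappa b)\dr^2\right]&=f,
\label{cons1}\\
\pp_t\dr+\pp_x\!\left[v_2\dr+\tfrac12v_2'\dr^2-\tfrac12j\Theta^2\right]
+\pp_y\!\left[j\Theta+(v_2-\kappa j)\dr\,\Theta\right]&=0 .
\label{cons2}
\end{align}
Chat\'e and Solon argued that the proper Goldstone variable differs from the
velocity angle and obeys a continuity equation \cite{CS}. Equation (\ref{Theta})
supplies such a variable at this order for arbitrary $j$, $\gamma$ and $b$. The
density itself has not been transformed. We work with
(\ref{cons1})--(\ref{cons2}), with diffusion restored, and check afterwards that
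the omitted terms are irrelevant.

{\it A sum rule.} Put $X=(x-\bar vt)/s$, $Y=y/c$ and $\Psi=(\Theta,c\,\dr/j)$.
Then
\begin{equation}
\pp_t\Psi+\begin{pmatrix}\pp_X&\pp_Y\\ \pp_Y&-\pp_X\end{pmatrix}\Psi
={\bf F}+\begin{pmatrix}f\\0\end{pmatrix},
\qquad \av{f(X,Y,t)f(0)}=2\Delta\,\delta(X)\delta(Y)\delta(t).
\label{Dirac}
\end{equation}
On the left we use the physical sound velocities. The force ${\bf F}$ contains
the divergence of the quadratic currents, the diffusive terms, and the
counterterm for the finite shift between bare and physical velocities.

The wavevector conjugate to $(X,Y)$ is $\bk=k(\cos\alpha,\sin\alpha)$. In this
frame the sound frequencies are $\pm k$, and the eigenvector for $+k$ is
${\bf e}(\alpha)=(\cos\frac\alpha2,\sin\frac\alpha2)$. The amplitude
$a={\bf e}\cdot\Psi$ obeys
\begin{equation}
-i(\omega-k)\,a={\bf e}\cdot{\bf F}+f\cos\tfrac\alpha2 .
\label{mode}
\end{equation}
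The other branch at $\bk$ is the complex conjugate of this one at $-\bk$.

Let $C(\bk,\omega)$ and $\Pi(\bk,\omega)$ be the power spectra of $a$ and of
${\bf e}\cdot{\bf F}$, and let $\Delta_\alpha=\Delta\cos^2\frac\alpha2$. The
square root of a power spectrum obeys the triangle inequality, so (\ref{mode})
gives
\begin{equation}
\left|\sqrt\Pi-\sqrt{2\Delta_\alpha}\right|\le|\omega-k|\sqrt C
\le\sqrt\Pi+\sqrt{2\Delta_\alpha}.
\label{tri}
\end{equation}
If the sound peak has finite height, it follows that
\begin{equation}
\Pi(\bk,\omega=k)=2\Delta_\alpha .
\label{sum}
\end{equation}
This sum rule is exact. It says that at resonance the internal force must cancel
the noise, however small $k$ is.

{\it The two hypotheses.} Below, $\lesssim$ means ``at most a constant times''
as $k\to0$, and $\asymp$ means that this holds in both directions. A direction
$\alpha$ is called generic if neither $\alpha$ nor $\alpha+\pi$ belongs to a
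certain finite exceptional set.

\medskip
\noindent{\bf (S) Dynamic scaling.} There is a homogeneous steady state, with
exponents $\sigma$ and $z>1$, in which
\begin{equation}
C(\bk,\omega)\lesssim\frac{k^{z-\sigma}}{(\omega-k)^2+\Gamma(\bk)^2},
\qquad \Gamma(\bk)=h(\alpha)k^z .
\label{S}
\end{equation}
Here $h\ge0$ is continuous and vanishes only in exceptional directions, and $1/h$
is integrable. Near each generic direction the reverse inequality holds inside
the peak $|\omega-k|\le k^z$.

\medskip
\noindent{\bf (V) Finite vertex corrections.} In generic directions and inside
the peak, $\Pi$ is of the same order as its Gaussian factorization with the exact
spectra:
\begin{equation}
\Pi\asymp\Pi_0\equiv k^2\int d^2p\,d\omega'\;
{\cal C}(\bp,\omega')\,{\cal C}(\bk-\bp,\omega-\omega').
\label{V}
\end{equation}
Here ${\cal C}(\bp,\omega)=C(\bp,\omega)+C(-\bp,-\omega)$ counts both branches.
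\medskip

Hypothesis (S) is the usual description of underdamped sound in a flock
\cite{TT,MGC}, required only up to constants. The equal-time spectrum scales as
$k^{-\sigma}$. We allow $\sigma>z$, that is, a divergent renormalization of the
noise. Hypothesis (V) corresponds to the non-renormalization of vertices used in
\cite{CS}. It permits vertex corrections of any finite size, and we give the
grounds for it later.

{\it Counting resonant pairs.} With a cutoff, ${\bf F}$ has finite variance, so
$\Pi\to0$ along some sequence $\omega\to\infty$. Along it, (\ref{tri}) gives
$(\omega-k)^2C\to2\Delta_\alpha$. Comparison with (\ref{S}) gives
$k^{z-\sigma}\gtrsim1$, so
\begin{equation}
\sigma\ge z>1 .
\label{sgez}
\end{equation}
Now define
\begin{equation}
E=\tfrac12(7-4\sigma-z).
\end{equation}
We will show from (S) that, in a generic direction,
\begin{align}
\Pi_0(\bk,k)&\gtrsim k^E,
\label{lower}\\
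\Pi_0(\bk,\omega)&\lesssim k^E+o(1)
\quad\text{throughout the peak, if }\sigma<\tfrac32 .
\label{upper}
\end{align}
Write $\bp_1=\bp$ and $\bp_2=\bk-\bp$, and let $\delta$ be a small fixed number.

For (\ref{lower}), restrict the component of $\bp_1$ along $\bk$ to
$(k/4,3k/4)$, and its transverse component to less than $\delta k^{(1+z)/2}$ in
magnitude. Then $0\le p_1+p_2-k\le4\delta^2k^z$. If also
$|\omega'-p_1|<\delta k^z$, both spectra in (\ref{V}) are inside their peaks, and
each is $\gtrsim k^{-\sigma-z}$. Hence
\begin{equation}
\Pi_0\gtrsim k^2\cdot k\cdot k^{(1+z)/2}\cdot k^z\cdot k^{-2\sigma-2z}=k^E .
\end{equation}

For (\ref{upper}), insert (\ref{S}) in (\ref{V}) and convolve the Lorentzians:
\begin{equation}
\Pi_0\lesssim k^2\sum_{\pm,\pm}\int d^2p_1\,n_1n_2\,\frac{g}{\Omega^2+g^2}.
\label{conv}
\end{equation}
Here $\Omega=\omega\pm p_1\pm p_2$, $g=\Gamma_1+\Gamma_2$ and
$n_i=p_i^{z-\sigma}/\Gamma_i$, with $\Gamma_i$ the width of the chosen branch at
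$\bp_i$. Fix a narrow double wedge about $\pm\bk$ on which $h$ is bounded below.
If $\vartheta$ is the angle between $\bp_1$ and $\bk$, then
$(k\pm p_1)^2-p_2^2=2kp_1(\cos\vartheta\pm1)$. Since $p_2\le k+p_1$, all four
choices of sign obey
\begin{equation}
|k\pm p_1\pm p_2|\ge\frac{kp_1}{k+p_1}\,(1-|\cos\vartheta|).
\label{detune}
\end{equation}
The pairs fall into three classes.

(i) {\it Both wavevectors lie in the wedge.} Here $n_i\asymp p_i^{-\sigma}$ and
$g\asymp(p_1+p_2)^z\ge k^z$, so we may set $\omega=k$ at the cost of a bounded
factor. Use elliptic coordinates $p_1+p_2=k\cosh\tau$, $p_1-p_2=k\cos\psi$, for
which
\begin{equation}
d^2p_1=p_1p_2\,d\tau\,d\psi,\qquad 4p_1p_2=k^2(\sinh^2\tau+\sin^2\psi).
\end{equation}
The four values of $|\Omega|/k$ are $1\pm\cos\psi$ and $\cosh\tau\pm1$. By
symmetry we may take $0<\psi<\pi/2$ and keep the smaller of each pair. The
contribution is $\lesssim k^{3-2\sigma}I$, where
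\begin{equation}
I=\int_0^\infty\! d\tau\int_0^{\pi/2}\! d\psi\,
\frac{L(1-\cos\psi)+L(\cosh\tau-1)}{(\sinh^2\tau+\sin^2\psi)^{\sigma-1}},
\qquad L(x)=\frac{\epsilon_\tau}{x^2+\epsilon_\tau^2},
\end{equation}
with $\epsilon_\tau=\epsilon\cosh^z\tau$ and $\epsilon=k^{z-1}$.

In the first term, drop $\sin^2\psi$ from the denominator. The $\psi$ integral is
$\lesssim\epsilon_\tau^{-1/2}$, because $1-\cos\psi\asymp\psi^2$. What remains is
$\epsilon^{-1/2}\int d\tau\,(\sinh\tau)^{2-2\sigma}(\cosh\tau)^{-z/2}$, which
converges for $1<\sigma<3/2$.

In the second term, drop $\sinh^2\tau$ instead. The $\psi$ integral then
converges. The range $\tau<1$ gives $O(\epsilon^{-1/2})$, and the range $\tau>1$
gives $O(1)$ because $L(x)\le1/(2x)$. Thus $I\lesssim\epsilon^{-1/2}$, and class
(i) contributes $\lesssim k^E$.

(ii) {\it One wavevector, say $\bp_1$, lies outside the wedge and has
$p_1<\delta k$.} Then $n_2\asymp k^{-\sigma}$ and $g\asymp k^z$. We may again set
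$\omega=k$, and (\ref{detune}) gives $|\Omega|\gtrsim p_1$. Since $1/h$ is
integrable, the contribution is at most of order
\begin{equation}
k^{2-\sigma}\int_0^\infty dp\,\frac{p^{1-\sigma}k^z}{p^2+k^{2z}}
\asymp k^{E+(z-1)(3/2-\sigma)}\ll k^E .
\label{soft}
\end{equation}

(iii) {\it All other pairs.} Both $p_i$ exceed $\delta k$, so $p_1\asymp p_2$.
At least one lies outside the wedge, so $|\Omega|\gtrsim k$ by (\ref{detune}).
Using $n_1n_2g=p_1^{z-\sigma}n_2+p_2^{z-\sigma}n_1$, we bound the contribution by
a constant times
\begin{equation}
\int d^2p\;\frac{p^{z-2\sigma}}{h}\;\frac{k^2}{k^2+\Gamma(\bp)^2}.
\end{equation}
The first factor is integrable below the cutoff, since $2\sigma-z<2$. The
integral therefore tends to zero by dominated convergence. This completes the
proof of (\ref{upper}).

{\it The exponents.} By the sum rule and (V), $\Pi_0(\bk,k)\asymp1$. Then
(\ref{lower}) requires $E\ge0$, which gives $\sigma\le(7-z)/4<3/2$. So
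(\ref{upper}) applies, and it requires $E\le0$. Therefore
\begin{equation}
4\sigma+z=7 .
\label{rel1}
\end{equation}
It now follows from (\ref{upper}) and (V) that $\Pi\lesssim1$ throughout the
peak. At $\omega=k+k^z$, (S) and (\ref{tri}) give
$k^{z-\sigma}\lesssim k^{2z}C\lesssim1$, so $\sigma\le z$. With (\ref{sgez}) this
shows that the noise has no divergent renormalization, and
\begin{equation}
\sigma=z=\frac75 .
\label{result}
\end{equation}
The modes with wavenumber below $k$ carry a variance $k^{2-\sigma}=k^{3/5}$, so
$\chi=-3/10$. The spectrum is $k^{-7/5}$ times an integrable function of angle,
which corresponds to $\zeta=1$. That integrability is part of (S), and we confirm
it below by calculating $h$.

The upper bound $\Pi\lesssim\Pi_0$ in (V) already gives a one-sided result.
Either $\sigma\ge3/2$, or (\ref{upper}) gives $E\le0$ and hence
$5\sigma\ge4\sigma+z\ge7$. In both cases $\sigma\ge7/5$.

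The exponents of \cite{Toner19}, \cite{JL} and \cite{CS} have $\sigma=z$ and give
$E=1/2$, $3/16$ and $1/6$ respectively. For each of them $\Pi_0\to0$, so with
finite vertices the force is too weak to satisfy the sum rule. (In the first two
cases $\zeta<1$ and $1/h$ is not integrable. But the variance below wavenumber
$p$ is $p^{-2\chi/\zeta}=p^{2/3}$ in both, so class (ii) is of order
$k^{2-4z/3}$, and class (iii) still vanishes.)

{\it The equation for a single ray.} The dominant pairs are those within an angle
$\epsilon^{1/2}=k^{1/5}$ of $\pm\bk$, with all three waves travelling in the same
direction. We can therefore describe each direction separately. This gives a
second route to (\ref{result}) and also determines the angular dependence.

Let $\xi=X\cos\alpha+Y\sin\alpha-t$, let $\eta$ be the coordinate across the ray,
and set $\Psi={\bf e}(\alpha)\,u(\xi,\eta,t)$. Project (\ref{Dirac}) on
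${\bf e}(\alpha)$ and expand the frequency as $k_\xi+k_\eta^2/(2k_\xi)$. The
result is a randomly forced Khokhlov--Zabolotskaya--Kuznetsov equation
\cite{KZK},
\begin{equation}
\pp_tu+\lambda\,u\,\pp_\xi u+\tfrac12\pp_\xi^{-1}\pp_\eta^2u
=D\,\pp_\xi^2u+f\cos\tfrac\alpha2 ,
\label{ray}
\end{equation}
where $D$ is the bare damping coefficient of this mode.

By first-order perturbation theory, $\lambda$ is the derivative of the wave speed
with respect to a uniform shift of $\Psi$ along ${\bf e}(\alpha)$. A rotation of
the flock gives $\pp_\theta q_\parallel=q_\perp$ and
$\pp_\theta q_\perp=-q_\parallel$. Differentiating (\ref{disp}) at fixed
laboratory wavevector, we find
\begin{align}
\pp_\theta\omega&=\frac{k\sin\alpha}{c}
\left[\bar v+\frac{s^2-c^2}{s}\cos\alpha\right],\\
\pp_\rho\omega&=k\left[\frac{\bar v'\cos\alpha+s'\cos^2\alpha}{s}
+\frac{c'}{c}\sin^2\alpha\right].
\end{align}
Since $\cos\frac\alpha2\sin\alpha=(1+\cos\alpha)\sin\frac\alpha2$,
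\begin{equation}
\lambda=\frac1k\left[\cos\tfrac\alpha2\;\pp_\theta\omega
+\frac jc\sin\tfrac\alpha2\;\pp_\rho\omega\right]
=\sin\tfrac\alpha2\;P(\cos\alpha),
\label{lambda}
\end{equation}
with $P$ given by (\ref{P}).

For any constants $u_0$ and $\varphi$, equation (\ref{ray}) is statistically
invariant under
\begin{align}
u&\to u(\xi-\lambda u_0t,\;\eta,\;t)+u_0,
\label{gal}\\
u&\to u(\xi+\varphi\eta-\tfrac12\varphi^2t,\;\eta-\varphi t,\;t).
\label{tilt}
\end{align}
The Galilean symmetry (\ref{gal}) protects $\lambda$. The symmetry (\ref{tilt})
tilts the ray and protects the coefficient of $\pp_\xi^{-1}\pp_\eta^2u$. (A
related shear symmetry of constant-density flocks appears in \cite{CS26}.) The
noise is protected because the nonlinearity is a derivative.

Rescale $\xi\to\ell\xi$, $\eta\to\ell^{\zeta_u}\eta$, $t\to\ell^zt$ and
$u\to\ell^{\chi_u}u$. At a fixed point the three protected terms require
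\begin{equation}
\chi_u+z=1,\qquad 2\zeta_u=1+z,\qquad z=2\chi_u+1+\zeta_u .
\label{three}
\end{equation}
The solution is $z=7/5$, $\zeta_u=6/5$, $\chi_u=-2/5$. At wavenumber $k$ there
are of order $k^{-1/5}$ distinct rays, each with variance $k^{4/5}$. Their sum,
$k^{3/5}$, reproduces $\chi=-3/10$.

Replacing the middle relation by $\zeta_u=1$ would give $z=4/3$. With that
choice, however, the coefficient of $\pp_\xi^{-1}\pp_\eta^2u$ grows as
$\ell^{1/3}$. This term represents the curvature of the sound cone, and no change
of frame removes it.

{\it The density correlation function.} By (\ref{tilt}), the equal-time spectrum
$n$ of $u$ does not depend on $k_\eta$. Measure $\xi$ in units of $1/k$, $t$ in
units of $1/\Gamma$, $\eta$ in units of $(k\Gamma)^{-1/2}$, and $u$ in units of
$\Gamma/(\lambda k)$. The left side of (\ref{ray}) is then free of parameters,
and the noise strength becomes $\lambda^2\Delta_\alpha k^{7/2}\Gamma^{-5/2}$.
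This equals one if
\begin{equation}
\Gamma=(\lambda^2\Delta_\alpha)^{2/5}k^{7/5}
=(\Delta/4)^{2/5}\,|\sin\alpha\;P(\cos\alpha)|^{4/5}\,k^{7/5}.
\label{Gamma}
\end{equation}
The only parameter left is $Dk^2/\Gamma\propto k^{3/5}$, which vanishes at long
wavelengths. At the fixed point the linewidth is thus a universal multiple of
$\Gamma$, and
\begin{equation}
n(k,\alpha)={\cal A}\,\frac{\Gamma^2}{\lambda^2k^2}\,\frac{1}{k\sqrt{k\Gamma}}
={\cal A}\,\frac{\Delta_\alpha}{\Gamma}.
\end{equation}
The number ${\cal A}$, which we have not calculated, is the same for all rays and
all flocks. The zeros of (\ref{Gamma}) are the exceptional directions of (S).
They are of order $4/5$, so $1/h$ is integrable, as we assumed.

A ray contributes to $c\,\dr/j$ with weight $\sin^2\frac\alpha2$, and
$\Delta_\alpha\sin^2\frac\alpha2=\frac14\Delta\sin^2\alpha$. The two rays
$\alpha$ and $\alpha+\pi$ contribute at a given $\bk$. Their cross-correlation is
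negligible because their peaks do not overlap. Using $d^2k=|s|c\,d^2q$, we obtain
\begin{equation}
C_\rho(\bq)=|s|c\,B\,k^{-7/5}[W(\alpha)+W(\alpha+\pi)],\qquad
B={\cal A}\,(j/c)^2(\Delta/4)^{3/5},
\end{equation}
which is (\ref{Cq}). To return to real space, use
$\int_0^\infty dk\,k^{-2/5}\cos kx=\Gamma_{\rm E}(\frac35)\cos\frac{3\pi}{10}\,
|x|^{-3/5}$, where $\Gamma_{\rm E}$ is Euler's gamma function. This gives
(\ref{Cr}):
\begin{equation}
C_\rho(\br)=B_1\int_{-\pi}^{\pi}\frac{W(\alpha)\,d\alpha}{|\bmm\cdot\br|^{3/5}},
\qquad B_1=\frac{\Gamma_{\rm E}(\frac35)\cos\frac{3\pi}{10}}{2\pi^2}\,B .
\label{Cr2}
\end{equation}

{\it Grounds for (V), and the neglected terms.} We now check the calculation by
power counting at the exponents (\ref{result}).

Consider first the terms omitted from (\ref{cons1})--(\ref{cons2}). Modes of
wavenumber $p$ have variance $p^{3/5}$, correlation area $p^{-2}$ and lifetime
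$p^{-7/5}$. Through a cubic term with one gradient, whether or not it is a
divergence, they add at most $p^2p^{9/5}p^{-2}p^{-7/5}=p^{2/5}$ to the force
spectrum. Quadratic terms with two gradients add $p^{9/5}$, and $\dr\,f$ adds
$p^{3/5}$. All these powers are positive, so the omitted terms only shift
$\Delta$ and the other coefficients by finite amounts. Rotation invariance of
(\ref{eom1})--(\ref{eom2}) forbids a mass term.

Next consider the quadratic vertices. The steady states form a family labelled by
their mean density and direction. A vertex with one leg at zero wavevector and
frequency is therefore the derivative of the inverse response function along this
family. This Ward identity expresses the renormalized vertex through
$\pp_\theta\omega$ and $\pp_\rho\omega$, as in (\ref{lambda}). The vertex is
finite provided the physical sound velocities are finite and differentiable in
the density. The fluctuation corrections to those velocities are of order
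$\int d^2p\,n(\bp)$, which converges in the infrared.

In a higher-order graph, each additional collinear loop brings two vertices, two
response functions, and one correlation function integrated over the resonant
angle. The resulting factor is
\begin{equation}
k^2\cdot k^{-2z}\cdot k^{2-\sigma}\epsilon^{1/2}=k^{(7-2\sigma-3z)/2}=k^0 .
\end{equation}
Every order therefore scales like $\Pi_0$, as (V) asserts, and the Ward identity
excludes an anomalous dimension of the vertex. A loop at a finite angle gains
$\epsilon^{-1/2}$ in phase space, but it takes a response function off resonance,
which costs $\epsilon$.

It remains to check waves much longer or much shorter than $1/k$. Long waves are
covered by classes (i) and (ii). The first converges at small $p$, and the second
is smaller by a factor $k^{1/25}$.

Short waves damp a long wave because their spectrum lags behind the local state,
as in Akhiezer's theory of sound absorption \cite{Akh}. The lag obeys a transport
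equation $(\pp_t+\hat\bp\cdot\nabla+2\Gamma)\,\delta n=O(k\,n\,\Psi)$, and acts
back through the divergence of the quadratic current. Modes with $p>p_0\gg k$
thus contribute a damping rate
\begin{equation}
|\delta\Gamma|\lesssim k^2\int_{p>p_0}
\frac{n(\bp)\,d^2p}{k(1-\cos\vartheta)+\Gamma(\bp)} .
\label{lag}
\end{equation}
Small angles give $k^{3/2}\int_{p_0}dp\,p^{-11/10}\sim k^{7/5}(k/p_0)^{1/10}$.
This is dominated by $p\sim k$, and is already contained in (\ref{ray}). Finite
angles give $k^2\int d^2p/[\Gamma(k+\Gamma)]$, which is of the order of the area
of the region $\Gamma(\bp)<k$. For generic directions of $\bp$ that area is
$k^{10/7}\ll k^{7/5}$.

This last contribution does not vanish on the exceptional rays, where it becomes
the leading damping. We have not computed its sign there. Its positivity is part
of the assumption that the homogeneous state is stable. Near an exceptional ray
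$\alpha_0$ we then have
$\Gamma(\bp)\gtrsim|\alpha-\alpha_0|^{4/5}p^{7/5}+p^{10/7}$. The region
$\Gamma(\bp)<k$ reaches out to $p\sim k^{7/10}$ over an angle $k^{1/40}$. Its
area is at most of order $k^{7/5+1/40}$, which is again smaller than $k^{7/5}$.
All these corrections are therefore irrelevant, although some decay very slowly.

{\it Number fluctuations.} As in \cite{Toner19}, we integrate
$C_\rho(\br-\br')$ over both points in the counting box. Scale the box, of area
$\av N/\rho_0$, to a box $V_1$ of the same shape and unit area. Equation
(\ref{Cr2}) gives
\begin{equation}
\av{(\delta N)^2}=B_1\left(\frac{\av N}{\rho_0}\right)^{17/10}
\int_{-\pi}^{\pi}d\alpha\,W(\alpha)
\int_{V_1}\frac{d^2r\,d^2r'}{|\bmm\cdot(\br-\br')|^{3/5}} .
\label{var}
\end{equation}
The inner integral is bounded in $\alpha$ because $3/5<1$, and $W$ is integrable.
The coefficient is thus finite and positive, and we have (\ref{law}) with
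$\phi=17/20$. The exponent alone does not need the ray equation. It is
$\phi=\frac12+\frac\sigma4$, and so follows from (\ref{result}).

For an elliptical box the shape dependence is explicit. Let its axes point along
$\hat{\bf t}$ and $\hat{\bf t}_\perp$, with lengths in the ratio $\beta$. Map the
ellipse to a disc and use the rotational symmetry of the disc in the inner
integral of (\ref{var}). Up to a factor independent of $\beta$ and $\hat{\bf t}$,
\begin{equation}
K'^2\propto\int_{-\pi}^{\pi}\frac{W(\alpha)\,d\alpha}
{\left[\beta\,(\bmm\cdot\hat{\bf t})^2
+\beta^{-1}(\bmm\cdot\hat{\bf t}_\perp)^2\right]^{3/10}} .
\label{shape}
\end{equation}
This holds for every aspect ratio and orientation, with $\av N\to\infty$ taken
first.

As $\beta\to\infty$, (\ref{shape}) behaves as
$\beta^{-3/10}\int d\alpha\,W|\bmm\cdot\hat{\bf t}|^{-3/5}$ whenever that
integral converges. Thus $K'\propto\beta^{-3/20}$, and by exchanging the axes
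$K'\propto\beta^{3/20}$ as $\beta\to0$. These replace the powers $\mp1/5$ found
for needles and pancakes in \cite{Toner19}.

The integral diverges if $\bmm\cdot\hat{\bf t}$ vanishes at an angle $\alpha_0$
where $P(\cos\alpha_0)=0$. The box then lies along the wavefronts of a wave with
no self-coupling. The range $|\alpha-\alpha_0|\sim1/\beta$ dominates
(\ref{shape}) and gives $\beta^{-1/5}\beta^{3/10}$. Hence
$K'\propto\beta^{1/20}$, and thinner boxes have larger fluctuations. The three
coefficients of $P$ can be varied independently through $\bar v'$, $s'$ and $c'$,
so this case occurs on an open set of parameters.

{\it Comparison with simulations.} The table lists the predictions and the
published measurements.

\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline
 & $z$ & $\chi$ & $\zeta$ & $2\phi$\\
\hline
Toner \cite{Toner19} & 1.20 & $-0.20$ & 0.60 & 1.60\\
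Jentsch and Lee \cite{JL} & 1.325 & $-0.325$ & 0.975 & 1.66\\
Chat\'e and Solon \cite{CS} & 1.33 & $-0.33$ & 1 & 1.67\\
This work & 1.40 & $-0.30$ & 1 & 1.70\\
\hline
Vicsek model \cite{MGC} & 1.33(2) & $-0.31(2)$ & 0.95(2) & 1.67(2)\\
Continuum simulation \cite{CS} & 1.30(6) & $-0.34(3)$ & 1.01(4) & \\
\hline
\end{tabular}
\end{center}

Our $\chi$ and $\phi$ lie within one and a half quoted errors of the data. The
value of $z$ measured in \cite{MGC}, transverse to the flock, lies three and a
half quoted errors below ours and favors $4/3$. A slow crossover could account
for this. The resonant angle closes only as $k^{1/5}$, and while it is of order
one the factor $\epsilon^{1/2}$ is absent from $\Pi_0$. The sum rule then reads
$2\sigma+z=4$, which gives $4/3$. We have not shown that the simulations are in
that regime.

Two other measurements in \cite{MGC} are closer to the present theory. Along the
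flock axis, which is an exceptional ray, the measured exponent is $1.40$, against
our estimate $10/7\approx1.43$. Near that axis the density spectrum was found to
behave approximately as $q_\perp q_\parallel^{-2.4}$, where the standard scaling
form gives $q_\perp^2q_\parallel^{-3.4}$. Equation (\ref{Cq}) gives
$q_\perp^{1.2}q_\parallel^{-2.6}$. Because the corrections decay slowly, we
regard this agreement as suggestive only.

There is also a test that requires no fit of an exponent. By (\ref{Gamma}), the
widths of the two sound peaks at the same small wavevector have the ratio
\begin{equation}
\frac{\Gamma(k,\alpha)}{\Gamma(k,\alpha+\pi)}
=\left|\frac{P(\cos\alpha)}{P(-\cos\alpha)}\right|^{4/5}.
\label{ratio}
\end{equation}
The right side is fixed by measuring the current and the sound velocities at two
nearby densities.

\section{Summary}

To quadratic order, the hydrodynamic equations of a two-dimensional
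number-conserving flock can be written as two conservation laws with a
non-conserving noise. An exact sum rule requires the nonlinear force to cancel
that noise on the sound cone, and only nearly collinear waves can supply the
force. Given dynamic scaling and finite vertex corrections, this fixes $z=7/5$
and $\sqrt{\av{(\delta N)^2}}\propto\av N^{17/20}$.

The symmetries of the equation for a single ray give the same exponents. That
equation also determines the density correlations and the dependence of the
number fluctuations on the counting box, up to one amplitude. The ratio of
linewidths (\ref{ratio}) tests the mechanism with no adjustable parameter.

The argument is special to two dimensions. In three, the finite-angle part of
(\ref{lag}) scales as $k^{3/z}$ and is no longer negligible compared with the
collinear damping. We therefore make no claim about $\phi$ in that case.

\end{document}
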